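\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Small Dirac eigenvalues and local deformations of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

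\begin{abstract}
Let $(M,g)$ be a closed spin manifold of bounded geometry and of dimension
$n\equiv3,5,6,7\bmod 8$. We prove that after a small change of $g$ on a
prescribed thin set, the Dirac operator has at most $Ct\vol(M)$ eigenvalues in
$[-t,t]$ for all $t\le1$, with $C$ independent of $M$. In every other dimension
$n\geq3$ index theory prevents such an estimate, even on manifolds of index
zero. In particular, we show that the $\widehat A$-form, and not only its
integral, forces exponentially small eigenvalues.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n\ge3$, and let
$D^g$ be its Dirac operator on complex spinors. We denote by $N_g(t)$ the number
of eigenvalues of $D^g$ in $[-t,t]$, counted with multiplicity. The index theorem
bounds $N_g(0)$ from below in terms of the invariant $\alpha(M)\in KO_n$. The
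group $KO_n$ is zero precisely for $n\equiv3,5,6,7\bmod8$.

A metric which attains this bound is called $D$-minimal. After work of Maier
\cite{Ma} and of B\"ar and Dahl \cite{BD}, Ammann, Dahl and Humbert showed that
generic metrics on connected manifolds are $D$-minimal \cite{ADH1}. In
\cite{ADH2} they proved that it is enough to perturb a given metric in a small
ball. See \cite{AD} for more recent work. So the index is the only obstruction
to removing harmonic spinors. These results do not tell us how far from zero the
eigenvalues can be moved, since the proofs use surgery and analytic dependence
on the metric and give no estimate. In this article we ask whether the Dirac
operator can be made invertible with bounds that are uniform in $M$.

Fix positive numbers $c_0,c_1,\dots$ and let $\cM$ be the class of all closed
Riemannian spin $n$-manifolds with injectivity radius at least $1/c_0$ and
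$|\nabla^j\mathrm{Rm}|\le c_j$ for all $j$. There is no bound on volume,
diameter or topology. We write $B_p(r)$ for the open ball of radius $r$ around
$p$. An open set $U\subset M$ is \emph{$(r,d)$-dense} if every point of $M$ has
distance at most $d$ from a point $p$ with $B_p(r)\subset U$. Our main result is
the following.

\begin{theorem}\label{main}
Let $n\equiv3,5,6,7\bmod8$, let $k\in\mathbb N$ and $\ep,r,d>0$. There is a
constant $C$, depending only on $\cM,k,\ep,r,d$, with the following property.
For every $(M,g)\in\cM$ and every $(r,d)$-dense open set $U\subset M$ there is a
smooth metric $\tilde g$, with $\tilde g=g$ on $M\setminus U$ and
$\|\tilde g-g\|_{C^k}\le\ep$, such that
\begin{equation}\label{count}
N_{\tilde g}(t)\le C\,t\,\vol(M)\qquad\text{for all }0\le t\le1 .
\end{equation}
In particular, all eigenvalues of $D^{\tilde g}$ satisfy
$|\lambda|\ge 1/(C\vol(M))$. Moreover,
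\begin{equation}\label{green}
\big\|\one_{B_x(1)}(D^{\tilde g})^{-1}\one_{B_y(1)}\big\|_{L^2\to L^2}\le C
\qquad\text{for all }x,y\in M .
\end{equation}
\end{theorem}

If $M$ is connected, $U$ is a ball and $d$ is the diameter, we recover the theorem
of \cite{ADH2} in these dimensions, without surgery or bordism theory.
Theorem~\ref{main} has no analogue for the Hodge Laplacian. Rudd \cite{Ru} found
hyperbolic $3$-manifolds with injectivity radius bounded below whose first
positive eigenvalue on $1$-forms is exponentially small in the volume, and this
property survives uniformly bi-Lipschitz changes of the metric.

Estimate \eqref{count} gives
$\sum_{|\lambda|<1}\log(1/|\lambda|)\le C\vol(M)$. When $4$ divides $n$, the
top degree part $\widehat A(g)$ of the $\widehat A$-form obstructs such a bound.

\begin{theorem}\label{index}
Let $n\equiv0\bmod4$. There is a constant $C$ such that for all $(M,g)\in\cM$,
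all $\ell\ge1$ and all smooth functions $f$ with $|df|\le\ell$, the eigenvalues
of $D^g$ satisfy
\[
\sum_{|\lambda|<1}\log\frac1{|\lambda|}\ \ge\
2\Big|\int_Mf\,\widehat A(g)\Big|-C\ell^{\,n}\vol(M).
\]
The constant depends only on $n$ and on $c_0,\dots,c_{k_0}$ for some
$k_0=k_0(n)$.
\end{theorem}

For large constants $f$ this says that $\widehat A(M)\ne0$ forces a kernel. If
$\widehat A(M)=0$, it says that there are very small eigenvalues whenever it is
expensive to transport the positive part of $\widehat A(g)$ to the negative part.
This leads to the last of the following three families of examples.

\begin{theorem}\label{examples}
In each of the following cases there are a class $\cM$, constants $k,\ep,c>0$
and connected manifolds $(M,g)\in\cM$ with $\alpha(M)=0$ and arbitrarily large
volume, such that for every metric $\tilde g$ with $\|\tilde g-g\|_{C^k}\le\ep$
the operator $D^{\tilde g}$ has an eigenvalue $\lambda$ with
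\begin{enumerate}
\item $|\lambda|\le 1/(c\vol(M))$, if $n\equiv3,5\bmod8$;
\item $|\lambda|\le\exp(-c\vol(M))$, if $n\equiv1,2\bmod8$;
\item $|\lambda|\le\exp(-c\vol(M)^{n/(n-1)})$, if $n\equiv0\bmod4$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{main} is optimal for $n\equiv3,5\bmod8$. Together,
Theorems~\ref{main} and~\ref{examples} decide in which dimensions harmonic spinors
can be removed with a polynomial bound.

\begin{corollary}
For $n\ge3$ the following statement holds if and only if $KO_n=0$. For all
$\cM,k,\ep$ there are $a,c>0$ such that every connected $(M,g)\in\cM$ with
$\alpha(M)=0$ has a metric $\tilde g$ with $\|\tilde g-g\|_{C^k}\le\ep$ whose
Dirac eigenvalues satisfy $|\lambda|\ge c\vol(M)^{-a}$.
\end{corollary}

We do not prove lower bounds matching (2) and (3), and we do not know the optimal
exponent $a$ for $n\equiv6,7\bmod8$.

The main idea in the proof of Theorem~\ref{main} is to maximize a regularized
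determinant of the Dirac operator over a cube of local deformations. If the
Green's operator were large between two balls, then a tiny deformation in these
balls would multiply the determinant by approximately an entire function of order
less than $1/2$. Maximality forces this function to be constant. To get a
contradiction we build the cube from oscillating deformations, which act on
harmonic spinors like Clifford multiplication by forms of degree $3,7,11,\dots$.
The dimension enters only through the algebraic Lemma~\ref{algebra}.

Several ingredients have precedents. Bounding an inverse by maximizing a
determinant is the classical argument behind Auerbach's lemma, and our
regularization is that of Pauli and Villars. The quadratic effect of an
oscillating metric on the zero modes of the flat $3$-torus was computed by Downes,
Levitin and Vassiliev \cite{DLV}. Inequality \eqref{count} has the form of a
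Wegner estimate. Such estimates were proved for Laplacians of random metrics in
\cite{LPPV} by using monotonicity in a conformal factor. This is not available
for Dirac operators at $\lambda=0$, as the kernel is conformally invariant.
Erd\H os and Hasler \cite{EH} use modes on short scales to overcome a similar
lack of monotonicity for magnetic fields. Theorem~\ref{index} is a spectral
relative of the obstruction to positive scalar curvature in uniformly finite
homology due to Block and Weinberger \cite{BW} and Whyte \cite{Wh}. Its proof
follows Fujikawa's computation of the chiral anomaly \cite{Fu}.

\section{Preliminaries}

\subsection{Clifford algebras}\label{cliff}

Let $\Cl_n$ be the real Clifford algebra with generators $e_a^2=-1$ and with the
anti-involution given by $e_a^*=-e_a$. We write $\tr$ for the trace of left
multiplication. It vanishes on odd elements. The space of odd self-adjoint
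elements is
\[
\cH=\Lambda^3\R^n\oplus\Lambda^7\R^n\oplus\Lambda^{11}\R^n\oplus\cdots\subset\Cl_n .
\]

For the proof of Theorem~\ref{main} we use the bundle associated to the left
module $\Cl_n\otimes\C$, see \cite[II.7]{LM}. Its Dirac operator $D$ is a direct
sum of a fixed number of copies of $\pm D^g$, so it suffices to treat $D$. The
operator $D$ is odd, and it commutes with complex conjugation and with the right
action of $\Cl_n$. In local frames, a linear map between two fibres which
commutes with conjugation and with the right action is left multiplication by an
element of $\Cl_n$.

\begin{lemma}\label{algebra}
Let $n\equiv3,5,6,7\bmod8$ and let $a\ne0$ be an even or an odd element of
$\Cl_n$. Then $aAa^*\ne0$ for some $A\in\cH$.
\end{lemma}

\begin{proof}
Since $e_1\cH e_1^*=\cH$ we may assume that $a$ is even. Put
$\omega=e_1\cdots e_n$. We use the classification in \cite[I.4]{LM}, under which
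$*$ is the adjoint of matrices.

If $n\equiv3\bmod4$, then $\omega\in\cH$ is central and we take $A=\omega$.

If $n\equiv5\bmod8$, then $\omega$ is central, odd and skew, and the even
subalgebra is a matrix algebra over $\HH$. Choose a vector $v$ with $w=av\ne0$.
Then $A=\omega\,v\mathbf iv^*$ lies in $\cH$, and
$aAa^*=\omega\,w\mathbf iw^*\ne0$.

If $n\equiv6\bmod8$, then $\Cl_n$ is a real matrix algebra and $\omega$ is an
orthogonal complex structure. The even elements are those which commute with
$\omega$, and the odd ones are those which anticommute with it. Choose $v$ with
$w=av\ne0$. Then $A=vv^*-(\omega v)(\omega v)^*$ lies in $\cH$, and
$aAa^*=ww^*-(\omega w)(\omega w)^*\ne0$.
\end{proof}

\begin{lemma}\label{matrix}
Let $n\equiv3,5,6,7\bmod8$, let $A_1,\dots,A_J\in\Cl_n$ span a space containing
$\cH$, and let $c,C>0$. Then there is $\eta>0$ with the following property. Let
$K=K^*$ and $P=P^*\ge0$ be $2\times2$ matrices over $\Cl_n$ with odd and even
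entries respectively, and let $R=K+iP$ satisfy $|R|\le C$ and $|R_{12}|\ge c$.
Then one of the numbers
\[
\tr(A_jR_{aa}),\qquad \tr(A_jR_{ab}A_{j'}R_{ba}),\qquad a,b\in\{1,2\},
\]
has absolute value larger than $\eta$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that $R=0$ if all these numbers vanish. They
then vanish for all $A,A'\in\cH$ in place of $A_j,A_{j'}$. As $K_{aa}\in\cH$, the
first condition gives $K_{aa}=0$. The second one with $a=b$ and $A=A'$ gives
$P_{aa}^{1/2}AP_{aa}^{1/2}=0$. So $P_{aa}=0$ by Lemma~\ref{algebra}, and $P=0$
because $P\geq0$. Finally $\tr(AK_{12}A'K_{12}^*)=0$, and the choice
$A=K_{12}A'K_{12}^*$ together with Lemma~\ref{algebra} gives $K_{12}=0$.
\end{proof}

\subsection{Changing the metric}\label{change}

For a small symmetric endomorphism field $h$ let $g_h$ be the metric for which
$1+h\colon(TM,g)\to(TM,g_h)$ is an isometry. We identify the spinor bundles as in
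\cite{BG} and multiply by the square root of the ratio of the volume forms. The
Dirac operator of $g_h$ then becomes a self-adjoint operator $D_h$ on a fixed
Hilbert space. Take local coordinates and a $g$-orthonormal frame $(e_a)$, and
write $X_a=(1+h)e_a=\sum X_a^i\partial_i$ and $[X_a,X_b]=\sum c_{abc}X_c$. If the
$L^2$-product is normalized to the measure $dx$, Koszul's formula gives
\begin{equation}\label{local}
D_h=\sum_ae_a\Big(X_a+\frac12\sum_i\partial_iX_a^i\Big)
+\frac18\sum_{a,b,c\text{ distinct}}c_{abc}\,e_ae_be_c .
\end{equation}
Thus $W(h)=D_h-D$ is a first order operator supported in $\supp h$, whose
coefficients are analytic in $h$ and affine in the first derivatives of $h$. It
extends holomorphically to complex $h$. We put
$V_h(u)=\frac{d}{d\tau}D_{h+\tau u}|_{\tau=0}$.

Set $\nu=2n+2$. In Theorem~\ref{main} we may increase $k$ and decrease $\ep$ and
$r$, and it is enough to arrange $\|h\|_{C^k}\le\ep$. Constants will depend only
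on $\cM,k,\ep,r,d$ unless we say otherwise. We take $k\ge\nu+3$ and $\ep$ so small
that the following standard facts hold uniformly for complex $h$ with
$\|h\|_{C^k}\le2\ep$. The interior elliptic estimates for $D_h$ hold up to
$H^{\nu+1}$, and $(D_h-i\mu)^{-1}\colon H^j\to H^{j+1}$ is bounded for
$1\le\mu\le\nu+1$ and $0\le j\le\nu$. For real $h$ we also have the Weyl bound
\begin{equation}\label{weyl}
N_{g_h}(t)\le C(1+t)^n\vol(M).
\end{equation}

Let $\beta$ be a cut-off function which equals $1$ on $B_p(r)$ and is supported
in $B_p(2r)$. For small $r$ the Sobolev inequality gives
$\|\beta(D-i)^{-1}\beta\|\le1/2$. Then
\[
E=(D-i)^{-1}\beta\,\big(1+i\beta(D-i)^{-1}\beta\big)^{-1}
\]
is a classical pseudodifferential operator of order $-1$, with uniform bounds,
and $DE=1$ on $B_p(r)$. For small $\ep$, a Neumann series now gives a uniformly
bounded right inverse $L^2(B)\to H^1(B)$ of $D_h$ on each ball $B\subset B_p(r)$.

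From now on let $h$ be real. Let $\Pi_p$ be the orthogonal projection onto the
solutions of $D_h\psi=0$ in $L^2(B_p(r))$. The right inverse shows that
\begin{equation}\label{proj}
\|\psi-\Pi_p\psi\|_{L^2(B_p(r))}\le C\|D_h\psi\|_{L^2(B_p(r))}.
\end{equation}
On $B_p(r)$ we use a frame which is parallel along radial geodesics. For
$z\in B_p(r/2)$ define $\ev_z\psi=(\Pi_p\psi)(z)$. By interior regularity $\ev_z$
is uniformly bounded and uniformly Lipschitz in $z$.

\begin{lemma}\label{ucp}
For all $\theta,d'>0$ there is $C_\theta$ such that, if $\|h\|_{C^k}\le\ep$,
$\operatorname{dist}(x,p)\le d'$ and $B=B_x(d'+2)$, then
\[
\|\psi\|_{L^2(B_x(1))}\le\theta\|\psi\|_{L^2(B)}
+C_\theta\big(\|\psi\|_{L^2(B_p(r/4))}+\|D_h\psi\|_{L^2(B)}\big).
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\|\psi\|_{L^2(B)}=1$ for
which the term in parentheses tends to zero. Along a subsequence the pointed spin
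manifolds converge smoothly, the fields $h$ converge in $C^{k-1}$, and the spinors
converge in $L^2_{\rm loc}(B)$. The limit is a non-zero harmonic spinor on a ball
which vanishes on an open subset. This contradicts unique continuation \cite{Ar}.
\end{proof}

\subsection{Oscillating deformations}

The next proposition says that, near a suitable small perturbation of $g$, a first
order change of the metric acts on harmonic spinors like a potential concentrated
at a point. It holds in every dimension and is proved in the appendix.

\begin{proposition}\label{osc}
There are $A_1,\dots,A_J\in\Cl_n$, depending only on $n$ and spanning a space which
contains $\cH$, and a constant $C$ such that the following holds. For each
$\rho>0$ there are $\delta_\rho,C_\rho>0$ such that for every $(M,g)\in\cM$, every
ball $B=B_z(\rho)\subset B_p(r/2)$ and every $j$ there are smooth real symmetric
fields $h^0$ and $u$, compactly supported in $B$, with $\|h^0\|_{C^k}\le\ep/2$,
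$\|u\|_{C^k}\le C_\rho$ and
\[
\big|(V_h(u)\psi,\psi')_{L^2}-\langle A_j\psi(z),\psi'(z)\rangle\big|
\le C\rho\,\|\psi\|_{C^1(B)}\|\psi'\|_{C^1(B)}
\]
whenever $\|h-h^0\|_{C^1(B)}\le\delta_\rho$ and $D_h\psi=D_h\psi'=0$ on $B$.
\end{proposition}

\section{Proof of Theorem \ref{main}}

\subsection{A cube of metrics and its determinant}

Choose a maximal set of points $p$ with $B_p(r)\subset U$ and mutual distances at
least $2r$. Every point of $M$ is within distance $d'=d+2r$ of one of them. From
now on $p$ and $p'$ denote points of this set.

Let $\rho\le r/4$ be a small number, to be fixed later. In each $B_p(r/4)$ choose
a maximal $\rho$-separated set $Z_p$. For each $z\in Z_p$ choose $J$ disjoint
balls of radius $\rho/(10J)$ in $B_z(\rho/2)$, and apply Proposition~\ref{osc} to
the $j$-th ball and to $A_j$. This gives fields $h^0_\iota,u_\iota$, indexed by the
pairs $\iota=(z,j)$, which for different $\iota$ are supported in disjoint balls.
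Put
\[
h(s)=\sum_\iota(h_\iota^0+s_\iota u_\iota),\qquad
s\in Q=\prod_\iota[-\sigma,\sigma].
\]
We choose $\sigma>0$, depending on $\rho$ but not on $M$, so small that
$\|h(s)\|_{C^k}\le\ep$ and that Proposition~\ref{osc} applies to all $h(s)$. For
$h=h(s)$, $\iota=(z,j)$ with $z\in Z_p$, and $V_\iota=V_h(u_\iota)$ we obtain
\begin{equation}\label{potential}
\|\Pi_pV_\iota\Pi_p-\ev_z^*A_j\ev_z\|\le C\rho ,
\end{equation}
where $C$ does not depend on $\rho$.

For $0<m\le1$ define the rational function
\[
\varphi_m(\lambda)=\prod_{l=0}^\nu\big(\lambda-i(m+l)\big)^{(-1)^l\binom\nu l}
=1+O(|\lambda|^{-\nu})
\]
with logarithmic derivative
\begin{equation}\label{G}
G_m(\lambda)=\sum_{l=0}^\nu\frac{(-1)^l\binom\nu l}{\lambda-i(m+l)}
=(-i)^\nu\nu!\prod_{l=0}^\nu\frac1{\lambda-i(m+l)} .
\end{equation}
The poles of $\varphi_m$ have imaginary part at least $1$. Hence the Fredholm
determinant
\[
\Delta_m(h)=\det\varphi_m(D_h)
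\]
is defined and holomorphic for complex $h$ with $\|h\|_{C^k}<2\ep$. It is non-zero
if $D_h-im$ is invertible, in particular for real $h$, and then
\begin{equation}\label{var}
\partial_\tau\log\Delta_m(h+\tau u)|_{\tau=0}=\Tr\big(V_h(u)G_m(D_h)\big),\qquad
\partial_m\log\Delta_m(h)=-i\Tr G_m(D_h).
\end{equation}

\subsection{The Green's operator at a maximum}

\begin{proposition}\label{key}
If $\rho$ is small enough, there is a constant $C$ such that the following holds
for all $M$ and $U$ as in Theorem~\ref{main} and all $0<m\le1$. If $s$ maximizes
$|\Delta_m(h(s))|$ on $Q$, then $G=G_m(D_{h(s)})$ satisfies
\[
\Lambda:=\sup_{x,y\in M}\|\one_{B_x(1)}G\,\one_{B_y(1)}\|\le C
\qquad\text{and}\qquad|\Tr G|\le C\vol(M).
\]
\end{proposition}

\begin{proof}
Write $h=h(s)$. By the product formula in \eqref{G}, $(D_h-im)G$ is uniformly
bounded from $L^2$ to $H^\nu$. For balls $B,B'$ of bounded radius, interior
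regularity therefore gives
\begin{equation}\label{smooth}
\|G\one_{B'}\|_{L^2\to H^{\nu+1}(B)}\le C(1+\Lambda),
\end{equation}
and the same bound follows for the trace norm of $\one_BG\one_{B'}$. So the
estimate for $\Tr G$ follows from that for $\Lambda$.

Fix $\rho$ and suppose that there is a sequence of data $M,U,m,s$ with
$\Lambda\to\infty$. We show that $\rho$ is then bounded below by a positive
constant. We suppress the index of the sequence and pass to subsequences freely.
The symbol $o(1)$ refers to this sequence. In Steps 1, 2 and 4 the constants $c$
and $C$ are independent of $\rho$.

\smallskip\noindent\emph{Step 1: The normalized kernel.}
Put $R=G/\Lambda$. Since $\|G\|\le C/m$ we have $m\to0$. Hence
$\one_BD_hR\one_{B'}=o(1)$ in norm for balls of bounded radius, and the same holds
for $R^*$. By \eqref{proj},
\begin{equation}\label{almost}
\|\one_{B_p(r)}R\one_{B_{p'}(r)}-\Pi_pR\,\Pi_{p'}\|=o(1).
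\end{equation}
On $B_p(r/2)\times B_{p'}(r/2)$ the operator $\Pi_pR\,\Pi_{p'}$ has the kernel
$R(z,z')=\ev_zR\ev_{z'}^*$, which is uniformly bounded and uniformly Lipschitz.

On the real line $\re G_m$ is odd, while $\im G_m$ is even and bounded below by
$-C$. By Section~\ref{cliff} we can thus write $R(z,z')=K(z,z')+iP(z,z')$, where
$K$ and $P$ are Hermitian kernels with odd and even values in $\Cl_n$
respectively. For any two points the matrix $(P(z_a,z_b))_{a,b}$ is bounded below
by $-C/\Lambda$.

\smallskip\noindent\emph{Step 2: The kernel is not small.}
Choose $x,y$ with $\|\one_{B_x(1)}R\one_{B_y(1)}\|\ge1/2$, and points $p,p'$
within distance $d'$ of $x,y$. Apply Lemma~\ref{ucp} with small $\theta$ to the
spinors $R\one_{B_y(1)}\psi$. This gives
$\|\one_{B_p(r/4)}R\one_{B_y(1)}\|\ge c$. The same argument for $R^*$, with a
smaller $\theta$, gives $\|\one_{B_p(r/4)}R\one_{B_{p'}(r/4)}\|\ge c$. By
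\eqref{almost} and the Lipschitz bound, if $\rho$ is small there are $z_1\in Z_p$
and $z_2\in Z_{p'}$ with
\begin{equation}\label{big}
|R(z_1,z_2)|\ge c .
\end{equation}

\smallskip\noindent\emph{Step 3: Maximality.}
We claim that for any two indices $\iota,\iota'$, which may vary along the
sequence,
\begin{equation}\label{traces}
\Tr(V_\iota R)=o(1),\qquad\Tr(V_\iota RV_{\iota'}R)=o(1).
\end{equation}
Let $v$ be $\pm u_\iota$ or $\pm u_\iota\pm u_{\iota'}$, where the signs are chosen
to point from $s$ into $Q$. Let $\chi$ be the characteristic function of the union
of the one or two balls of the form $B_p(r/2)$ which contain $\supp v$. Put
$V=V_h(v)=\chi V$ and $T=VR\chi$. By polarization it suffices to show that
$\Tr T$ and $\Tr T^2$ tend to zero.

By \eqref{smooth} the $l$-th singular value of $T$ is $O(l^{-\nu/n})$, uniformly
along the sequence. So the entire functions $F(\tau)=\det(1+\tau T)$ satisfy
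$|F(\tau)|\le\exp(C|\tau|^{n/\nu})$. They subconverge to an entire function
$F_\infty$ of order less than $1/2$ with $F_\infty(0)=1$.

Let $\tau_0>0$ satisfy $F_\infty(\tau_0)\ne0$. Join $0$ to $\tau_0$ by a path
$\gamma\subset\C$ which avoids the zeros of $F_\infty$. On $\gamma$ the operators
$(1+\tau T)^{-1}$ are uniformly bounded, because
$\|(1+\tau T)^{-1}\|\le e^{\|\tau T\|_1}/|F(\tau)|$, see \cite[V.5]{GK}. For
$\tau\in\gamma$ write
\[
D_\tau=D_{h+\tau v/\Lambda}=D_h+W_\tau,\qquad G^0=(D_h-im)^{-1}.
\]
We have $W_\tau=\chi W_\tau$ and $\Lambda W_\tau=\tau V+O(\Lambda^{-1})$. By
\eqref{G}, $G^0-G$ is uniformly bounded from $L^2$ to $H^1$. Hence
$W_\tau G^0\chi=\tau T+o(1)$ in norm. It follows that $1+W_\tau G^0\chi$ is
invertible. Therefore $1+W_\tau G^0$ and $D_\tau-im$ are invertible, and
\[
(D_\tau-im)^{-1}\chi=G^0\chi\,(1+W_\tau G^0\chi)^{-1}.
\]
The other resolvents in \eqref{G} are uniformly bounded, so the operator
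\[
Y=\Lambda^{-1}G_m(D_\tau)\chi-R\chi(1+\tau T)^{-1}
\]
satisfies $\|\chi Y\|=o(1)$. As in \eqref{smooth}, both terms of $Y$ are uniformly
bounded from $L^2$ to $H^{\nu+1}$ of the $r/16$-neighborhood of $\supp v$. By
interpolation $VY$ tends to zero in the trace norm. Since
$\Lambda\,\partial_\tau D_\tau=V+O(\Lambda^{-1})$, formula \eqref{var} gives
\[
\partial_\tau\log\Delta_m(h+\tau v/\Lambda)
=\Tr\big(T(1+\tau T)^{-1}\big)+o(1)=\frac{F'(\tau)}{F(\tau)}+o(1)
\]
uniformly on $\gamma$. We integrate along $\gamma$ and find
\[
F_\infty(\tau_0)=\lim\frac{\Delta_m(h+\tau_0v/\Lambda)}{\Delta_m(h)} .
\]
For large $\Lambda$ the field $h+\tau_0v/\Lambda$ belongs to our cube, so
$|F_\infty(\tau_0)|\le1$ by maximality. Thus $F_\infty$ is bounded on the positive
real axis. An entire function of order less than $1/2$ which is bounded on a ray
is constant by the Phragm\'en--Lindel\"of principle. Therefore $\Tr T=F'(0)$ and
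$\Tr T^2=F'(0)^2-F''(0)$ tend to zero.

\smallskip\noindent\emph{Step 4: Conclusion.}
Let $\iota=(z,j)$ and $\iota'=(z',j')$ with $z,z'\in\{z_1,z_2\}$. Each difference
in \eqref{almost} is bounded into $H^{\nu+1}$ of the concentric ball of radius
$r/2$. By interpolation, its composition with $V_\iota$ or $V_{\iota'}$ tends to
zero in the trace norm. So in \eqref{traces} we may replace $V_\iota$ and
$V_{\iota'}$ by their compressions with the corresponding projections $\Pi$. Now
we use \eqref{potential}, and the fact that $\one_BR\one_{B'}$ has trace norm at
most $C$, to obtain
\[
|\tr(A_jR(z,z))|+|\tr(A_jR(z,z')A_{j'}R(z',z))|\le C\rho+o(1).
\]
By Step 1 and \eqref{big}, Lemma~\ref{matrix} applies to a limit of the matrices
$(R(z_a,z_b))_{a,b}$, with constants independent of $\rho$. Hence $C\rho>\eta$,
which is false for small $\rho$.
\end{proof}

\subsection{Counting eigenvalues}

\begin{proof}[Proof of Theorem \ref{main}]
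Fix $\rho$ as in Proposition~\ref{key} and put
\[
\Phi(m)=\max_{s\in Q}\log|\Delta_m(h(s))| .
\]
This function is locally Lipschitz on $(0,1]$. Where it is differentiable, its
derivative equals $\partial_m\log|\Delta_m(h(s))|$ at any maximum point $s$. So
$|\Phi'|\le C\vol(M)$ almost everywhere, by \eqref{var} and
Proposition~\ref{key}.

Now let $m$ be small, let $s$ be a maximum point for this $m$, and set $h=h(s)$
and $\tilde g=g_h$. For $2m\le t\le1$ we get
\[
\sum_{\lambda}\int_m^t\im G_\mu(\lambda)\,d\mu
=\log|\Delta_t(h)|-\log|\Delta_m(h)|\le\Phi(t)-\Phi(m)\le Ct\vol(M),
\]
where the sum is over the eigenvalues of $D_h$. From \eqref{G} we have
\[
\im G_\mu(\lambda)\ge\one_{\{|\lambda|\le1\}}\frac{\mu}{\lambda^2+\mu^2}
-C(1+|\lambda|)^{-\nu}.
\]
By \eqref{weyl} the last term contributes at most $Ct\vol(M)$ in absolute value.
If $|\lambda|\le t$, the integral of the first term is at least
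$\int_{t/2}^t\mu\,d\mu/(2t^2)=3/16$. Consequently
\[
N_{\tilde g}(t)\le C_1t\vol(M)\qquad\text{for }2m\le t\le1,
\]
with $C_1$ independent of $m$. We may assume that
$\lambda_0=1/(C_1\vol(M))\le1$ on all of $\cM$, and we choose $m=\lambda_0^2/4$.
As $N_{\tilde g}(t)$ is an integer, it vanishes for $t<\lambda_0$. This proves
\eqref{count}. Finally $\|D_h^{-1}-(D_h-im)^{-1}\|\le m/\lambda_0^2\le1$. Hence
$\|D_h^{-1}-G_m(D_h)\|\le C$, and \eqref{green} follows from
Proposition~\ref{key}.
\end{proof}

\section{Proof of Theorem \ref{index}}

In this section $D=D^g$ acts on the usual complex spinor bundle, and $\Gamma$ is
the grading operator.

\begin{proof}
We may assume that $D$ is invertible, since otherwise the left hand side is
infinite. Suppose first that $\ell=1$. The endomorphism $B=\grad f\cdot\Gamma$ is
odd and self-adjoint, and $\|B\|\le1$. For $0\le s\le1$ the operators
\[
D_s=e^{sf\Gamma}De^{sf\Gamma}=D+sB
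\]
are self-adjoint and invertible, and
\begin{equation}\label{anti}
f\Gamma D_s+D_sf\Gamma=B .
\end{equation}
Put $a(s,t)=\Tr(f\Gamma e^{-tD_s^2})$. We claim that
\begin{equation}\label{anomaly}
\Big|a(s,1)-\int_Mf\widehat A(g)\Big|\le C\vol(M).
\end{equation}
Note that the right hand side does not involve $\sup|f|$.

By Duhamel's formula and \eqref{anti},
\[
\partial_sa(s,1)=-\int_0^1\Tr\big(Be^{-uD_s^2}Be^{-(1-u)D_s^2}\big)\,du .
\]
By H\"older's inequality and \eqref{weyl} this is at most
$\Tr e^{-D_s^2}\le C\vol(M)$ in absolute value. So it suffices to treat $s=0$.
Again by \eqref{anti},
\[
\partial_ta(0,t)=-\tfrac12\Tr(BDe^{-tD^2})=\int_Mdf(J_t),
\]
where the vector field $J_t$ is a contraction of the kernel of $De^{-tD^2}$ on
the diagonal. For $t\le1$ the heat kernel expansion gives
$J_t=\sum_{j=1}^{n/2}t^{-j}J^{(j)}+O(1)$, with a remainder controlled by finitely
many of the bounds defining $\cM$. By the local index theorem
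\cite[Theorem 4.1]{BGV}, $a(0,t)$ has the finite limit $\int f\widehat A(g)$ as
$t\to0$. Therefore $\int df(J^{(j)})=0$ for all $j\ge1$. Thus
$|\partial_ta(0,t)|\le C\vol(M)$, and \eqref{anomaly} follows.

Now let $w(\lambda)=\int_{|\lambda|}^\infty e^{-x^2}dx/x$, so that $w\ge0$ and
$\lambda w'(\lambda)=-e^{-\lambda^2}$. By \eqref{anti},
\[
\partial_s\Tr w(D_s)=\Tr\big(Bw'(D_s)\big)=-2a(s,1).
\]
We integrate over $[0,1]$ and use $\Tr w(D_1)\ge0$ to get
\[
\Tr w(D)\ge2\int_Mf\widehat A(g)-C\vol(M).
\]
The same holds for $-f$. Since
$w(\lambda)\le\log^+(1/|\lambda|)+Ce^{-\lambda^2}$, the case $\ell=1$ follows from
\eqref{weyl}.

For general $\ell$ we apply this case to $(M,\ell^2g)$, which lies in $\cM$ and
has the same $\widehat A$-form. This bounds $\sum\log^+(\ell/|\lambda|)$ from
below as required. The latter sum exceeds $\sum\log^+(1/|\lambda|)$ by
$\int_1^\ell N_g(t)\,dt/t\le C\ell^n\vol(M)$.
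\end{proof}

\section{Proof of Theorem \ref{examples}}

In each case we construct manifolds $M_L$, for large integers $L$, which lie in a
fixed class $\cM$ and have volume comparable to $L$.

\subsection{Dimensions $n\equiv3,5\bmod 8$}

This is a variant of the argument of Vafa and Witten \cite{VW}. Let $X$ be a closed
connected spin manifold of dimension $n-1$ with $\alpha(X)\ne0$, and let
$M_L=X\times\R/L\Z$ with a product metric $g$. Let $\tilde g\ge g/4$, and let $x$ be
the coordinate on $\R$. On the covering $X\times\R$ consider the Callias operator
obtained by adding the potential $\mu x$, $\mu>0$, to the Dirac operator. By the
partitioned manifold index theorem, in the form given in \cite[Section 2]{Ze}, its
index is $\alpha(X)$. Its square is at least $(D^{\tilde g})^2-2\mu$. As $\mu$ is
arbitrary, the Dirac operator of the covering is not invertible. By Floquet theory,
$D^{\tilde g}+i\theta L^{-1}dx\cdot$ has a kernel on $M_L$ for some $|\theta|\le\pi$.
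Hence $D^{\tilde g}$ has an eigenvalue with $|\lambda|\le2\pi/L$. \qed

\subsection{Dimensions $n\equiv1,2\bmod 8$}

Let $X$ be a closed connected spin $n$-manifold with $\alpha(X)\ne0$. Let $Y$ be $X$
with a disc removed, equipped with a metric which is a round cylinder near the
boundary. Let $M_L$ be the double of $Y\cup(S^{n-1}\times[0,L])$. It bounds, so
$\alpha(M_L)=0$. Let $\tilde g$ be $C^2$-close to its metric. We cut $M_L$ in the
middle, interpolate back to the cylinder on $[L-1,L]$, and attach a cap of positive
scalar curvature. This gives a metric on $X$ whose scalar curvature is at least a
constant $4b>0$ outside $Y$.

Since $\alpha(X)\ne0$, this metric has a harmonic spinor $\psi$ with
$\|\psi\|_{L^2}=1$. For every Lipschitz function $w$ which vanishes on $Y$, the
Schr\"odinger--Lichnerowicz formula gives
\[
b\int w^2|\psi|^2\le\|D(w\psi)\|^2=\int|dw|^2|\psi|^2 .
\]
Let $x$ be the coordinate on $[0,L]$, extended by $L$ to the cap. We take
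$w=e^{ax}$ for $x\ge1$ and $w$ linear on $[0,1]$. For a small constant $a>0$ this
gives $\int_{x\ge1}e^{2ax}|\psi|^2\le C$. If we cut off $\psi$ on $[L-2,L-1]$, we
obtain a spinor $\psi'\neq0$ on $M_L$ with
$\|D^{\tilde g}\psi'\|\le Ce^{-aL}\|\psi'\|$. \qed

\subsection{Dimensions $n\equiv0\bmod 4$}

Let $X$ be a product of K3 surfaces of dimension $n$, so that
$\widehat A(X)\ne0$. Let $Y$ be $X$ with two discs removed, equipped with a metric
whose ends are round cylinders of length one. Conformally flat metrics have
vanishing Pontryagin forms, so $\int_Y\widehat A=\widehat A(X)$. Form a chain of
$L$ copies of $Y$, close one end by a rotationally symmetric cap, and let
$(M_L,g)$ be the double. It consists of $L$ copies of $Y$ followed by $L$ copies of
$-Y$, and $\alpha(M_L)=0$.

For $\ell\ge1$ choose $f$ with $|df|\le\ell$ which equals $j\ell$ on the $j$-th
copy, away from the cylinders. Then
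$|\int f\widehat A(g)|=|\widehat A(X)|\,\ell L^2$. Let $\tilde g$ be close to $g$ in
$C^{k_0+2}$. The difference $\widehat A(\tilde g)-\widehat A(g)$ is the differential
of a uniformly bounded Chern--Simons form, so the integral changes by at most
$C\ell L$. Theorem~\ref{index} applies to $\tilde g$ with a uniform constant. For
$\ell=c'L^{1/(n-1)}$ with small $c'>0$ and large $L$ it gives
\[
\sum_{|\lambda|<1}\log\frac1{|\lambda|}\ge2\ell L^2-C\ell^nL\ge cL^{2+1/(n-1)} .
\]
By \eqref{weyl} the sum has at most $CL$ terms. So one of them is at least
$cL^{n/(n-1)}$. \qed

\appendix

\section{Proof of Proposition \ref{osc}}

\subsection{Plane waves}

Let $q\ge2$, let $H_1,\dots,H_q$ be complex symmetric matrices, and let
$\xi_1,\dots,\xi_q\in\R^n$ have sum zero, while no proper non-empty subfamily has
sum zero. On flat $\R^n$, and for non-empty $I\subset\{1,\dots,q\}$, let $W_I$ be the
coefficient of $\prod_{j\in I}t_j$ in
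$W(\sum_jt_jH_je^{i\langle\xi_j,x\rangle})$. Let $D^{-1}$ act on plane waves of
frequency $\zeta\ne0$ by Clifford multiplication with $(i\zeta)^{-1}$. Consider the
sum
\begin{equation}\label{amp}
\mathbf A=\sum_{(I_1,\dots,I_l)}(-1)^{l-1}\,W_{I_l}D^{-1}W_{I_{l-1}}\cdots D^{-1}W_{I_1}
\end{equation}
over all ordered partitions of $\{1,\dots,q\}$. It maps constant spinors to constant
spinors, so it is an element of $\Cl_n\otimes\C$. We call the data \emph{generic} if
every integer relation between the $\xi_j$ is a multiple of $\sum\xi_j=0$. Let
$\mathcal A\subset\Cl_n$ be the span of the elements $\re\mathbf A$ for all generic
data and all $q$.

\begin{lemma}\label{span}
The space $\mathcal A$ contains $\cH$.
\end{lemma}

\begin{proof}
Generic data are dense, and $\mathbf A$ is continuous in the data and complex linear
in $H_1$. So $\mathcal A$ contains $\re\mathbf A$ and $\im\mathbf A$ for all data.
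The space $\mathcal A$ is $O(n)$-invariant, and the $\Lambda^j\R^n$ are pairwise
inequivalent irreducible $O(n)$-modules. For each $b\geq1$ with $4b-1\le n$ it
therefore suffices to find data for which $\mathbf A$ has a non-zero component of
degree $4b-1$.

Let $\eta_1,\dots,\eta_b$ be the vertices of a simplex with barycenter $0$ in the
span of $e_{3b+1},\dots,e_{4b-1}$, where $\eta_1=0$ if $b=1$. We use $q=2b$ waves,
in pairs. The $j$-th pair has the matrices
\[
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
H'=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
in the plane spanned by $e_{3j-2},e_{3j-1}$, and the frequencies $e_{3j}+\eta_j/2$
and $-e_{3j}+\eta_j/2$. All frequencies are orthogonal to all these planes. So on the
waves which occur in \eqref{amp}, the first sum in \eqref{local} acts as the flat
Dirac operator. The second sum is
\[
\frac14\sum_a\sum_{c\ne c'}\big((1+h)^{-1}\partial_ah\big)_{c'c}\;e_ae_ce_{c'} .
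\]
Its linear part vanishes because $h$ is symmetric. Since $h$ is block diagonal, $W_I$
contributes only if $I$ is one of the $b$ pairs. For the $j$-th pair, the
antisymmetric part of the relevant coefficient of $-h\,\partial_ah$ is
$i\delta_{a,3j}[H,H']e^{i\langle\eta_j,x\rangle}$. Hence $W_I$ is a non-zero constant
times $e^{i\langle\eta_j,x\rangle}\omega_j$, where $\omega_j=e_{3j-2}e_{3j-1}e_{3j}$.
Up to a non-zero factor, $\mathbf A$ is thus the sum over all permutations $\pi$ of
\[
\frac{\omega_{\pi(b)}\,\zeta_{b-1}\,\omega_{\pi(b-1)}\cdots\zeta_1\,\omega_{\pi(1)}}
{|\zeta_1|^2\cdots|\zeta_{b-1}|^2},\qquad
\zeta_l=\eta_{\pi(1)}+\dots+\eta_{\pi(l)} .
\]
The $\omega_j$ anticommute with each other and with the $\zeta_l$. Putting them in
order gives the factor $\operatorname{sgn}\pi$, up to a sign independent of $\pi$. As
$\sum\eta_j=0$, we also have
\[
\zeta_1\wedge\dots\wedge\zeta_{b-1}
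=\operatorname{sgn}\pi\cdot\eta_1\wedge\dots\wedge\eta_{b-1}.
\]
So the components of degree $4b-1$ of all summands are positive multiples of the same
non-zero element.
\end{proof}

\subsection{Localization}

\begin{proof}[Proof of Proposition \ref{osc}]
Choose elements $A_1,\dots,A_J$ of the form $2\re\mathbf A$, with generic data, which
span $\mathcal A$. Fix one of them, call it $A$, and let $(\xi_j,H_j)_{j\le q}$ be
its data. On $B$ we use normal coordinates in which our frame equals $(\partial_a)$
at $z$. Choose $\chi\ge0$ in $C_c^\infty(B_z(\rho/2))$ with $\int\chi^q\,dx=1$. For
large $\kappa$ put
\[
w_j=2\chi\re\big(H_je^{i\kappa\langle\xi_j,x\rangle}\big),\qquad
h_t=t(w_2+\dots+w_q),\qquad W_t=W(h_t).
\]
Until the last paragraph of the proof, constants may depend on $\rho$. They do not
depend on $\kappa$ or $t$, nor on the choice of $M\in\cM$ and $z$.

The norm of $W_t\colon H^1(B)\to L^2(B)$ is $O(\kappa|t|)$. Let $\psi,\psi'$ be
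$D_{h_t}$-harmonic on $B$ with $H^1$-norm at most one, where $|t|\le c/\kappa$. Then
$\psi_0=\psi+EW_t\psi$ satisfies $D\psi_0=0$ on $B$. Hence all derivatives of
$\psi_0$ are uniformly bounded near $\supp\chi$. Moreover
$\psi=\sum_l(-EW_t)^l\psi_0$ and $\|\psi-\psi_0\|_{H^1(B)}=O(\kappa|t|)$. The same
holds for $\psi'$. We now keep $\psi_0$ and $\psi_0'$ fixed and expand in $t$:
\[
\Big(V_{h_t}(w_1)\sum_l(-EW_t)^l\psi_0,\ \sum_l(-EW_t)^l\psi_0'\Big)_{L^2}
=\sum_{l\ge0}F_l\,t^l .
\]
By Cauchy's estimate on the disc $|t|\le c/\kappa$ we have
$|F_l|\le C\kappa(\kappa/c)^l$.

Each $F_l$ is a finite sum of terms which contain one factor
$e^{\pm i\kappa\langle\xi_1,x\rangle}$ and $l$ factors
$e^{\pm i\kappa\langle\xi_j,x\rangle}$ with $j\ge2$. If $\zeta\ne0$ and $a$ ranges
over a bounded set of smooth sections supported in $\supp\chi$, then
\[
E\big(e^{i\kappa\langle\zeta,x\rangle}a\big)
=e^{i\kappa\langle\zeta,x\rangle}\big((i\kappa\zeta)^{-1}a+O(\kappa^{-2})\big),
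\]
with remainder in $C^\infty$ near $\supp\chi$. The same formula holds for $E^*$. For
$\zeta=0$ both operators are bounded in $C^\infty$. So every term is the integral of
a single exponential against a function whose derivatives are all bounded by a fixed
power of $\kappa$. It is $O(\kappa^{-\infty})$ unless its total frequency vanishes.

The data are generic and $\xi_1$ occurs exactly once. Hence the total frequency
cannot vanish if $l<q-1$. For $l=q-1$ it vanishes only if each $\xi_j$ occurs exactly
once and all signs agree. In those terms we move all operators to the first argument.
Each first order operator contributes a factor $\kappa$, and each $E$ or $E^*$ a
factor $\kappa^{-1}$. The leading coefficients add up to \eqref{amp} and its complex
conjugate, with the covectors $\xi_j$ expressed in the frame at $x$. Therefore
\[
F_{q-1}=\kappa\int\chi^q\langle A(x)\psi_0,\psi_0'\rangle\,dx+O(1),
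\]
where $A(x)$ is Lipschitz, uniformly in $\rho$, and $A(z)=A$.

Now put $t=\kappa^{-q-k-1}$, $h^0=h_t$ and $u=\kappa^{-1}t^{1-q}w_1$. As
$\kappa\to\infty$ we have $\|h^0\|_{C^k}\to0$. After division by $\kappa t^{q-1}$,
the terms with $l<q-1$ are still $O(\kappa^{-\infty})$, and the terms with $l\ge q$
add up to $O(\kappa^qt)$. So we can fix $\kappa$, depending on $\rho$, such that
$\|h^0\|_{C^k}\le\ep/2$ and
\begin{equation}\label{avg}
\Big|(V_h(u)\psi,\psi')_{L^2}-\int\chi^q\langle A(x)\psi,\psi'\rangle\,dx\Big|
\le\rho\,\|\psi\|_{H^1(B)}\|\psi'\|_{H^1(B)}
\end{equation}
for $h=h^0$ and all $D_h$-harmonic spinors $\psi,\psi'$ on $B$.

Suppose that $\|h-h^0\|_{C^1(B)}\le\delta$. Then $V_h(u)-V_{h^0}(u)=O(\delta)$ from
$H^1$ to $L^2$. The right inverse from Section~\ref{change} shows that every
$D_h$-harmonic $\psi$ is within $O(\delta)\|\psi\|_{H^1(B)}$ of a $D_{h^0}$-harmonic
spinor in $H^1(B)$. For sufficiently small $\delta=\delta_\rho$, inequality
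\eqref{avg} therefore holds for $h$ with $2\rho$ in place of $\rho$.

Finally, $\chi^q\,dx$ is a probability measure on $B$. So the integral in \eqref{avg}
differs from $\langle A\psi(z),\psi'(z)\rangle$ by at most
$C\rho\|\psi\|_{C^1(B)}\|\psi'\|_{C^1(B)}$, with $C$ independent of $\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} B. Ammann and M. Dahl, \emph{The space of Dirac-minimal metrics is
connected in dimensions 2 and 4}, SIGMA \textbf{21} (2025), 102.

\bibitem{ADH1} B. Ammann, M. Dahl, and E. Humbert, \emph{Surgery and harmonic
spinors}, Adv. Math. \textbf{220} (2009), 523--539.

\bibitem{ADH2} B. Ammann, M. Dahl, and E. Humbert, \emph{Harmonic spinors and local
deformations of the metric}, Math. Res. Lett. \textbf{18} (2011), arXiv:0903.4544.

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order}, J. Math.
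Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{BD} C. B\"ar and M. Dahl, \emph{Surgery and the spectrum of the Dirac
operator}, J. Reine Angew. Math. \textbf{552} (2002), 53--76.

\bibitem{BGV} N. Berline, E. Getzler, and M. Vergne, \emph{Heat kernels and Dirac
operators}, Springer, 1992.

\bibitem{BW} J. Block and S. Weinberger, \emph{Aperiodic tilings, positive scalar
curvature and amenability of spaces}, J. Amer. Math. Soc. \textbf{5} (1992),
907--918.

\bibitem{BG} J.-P. Bourguignon and P. Gauduchon, \emph{Spineurs, op\'erateurs de
Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992),
581--599.

\bibitem{DLV} R. J. Downes, M. Levitin, and D. Vassiliev, \emph{Spectral asymmetry
of the massless Dirac operator on a 3-torus}, J. Math. Phys. \textbf{54} (2013),
arXiv:1306.5689.

\bibitem{EH} L. Erd\H os and D. Hasler, \emph{Wegner estimate and Anderson
localization for random magnetic fields}, Comm. Math. Phys. \textbf{309} (2012),
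arXiv:1012.5185.

\bibitem{Fu} K. Fujikawa, \emph{Path-integral measure for gauge-invariant fermion
theories}, Phys. Rev. Lett. \textbf{42} (1979), 1195--1198.

\bibitem{GK} I. C. Gohberg and M. G. Kre\u\i n, \emph{Introduction to the theory of
linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton
University Press, 1989.

\bibitem{LPPV} D. Lenz, N. Peyerimhoff, O. Post, and I. Veseli\'c, \emph{Continuity
properties of the integrated density of states on manifolds}, Jpn. J. Math.
\textbf{3} (2008), 121--161.

\bibitem{Ma} S. Maier, \emph{Generic metrics and connections on Spin- and
Spin$^c$-manifolds}, Comm. Math. Phys. \textbf{188} (1997), 407--437.

\bibitem{Ru} C. G. Rudd, \emph{Stable isoperimetric ratios and the Hodge Laplacian
of hyperbolic manifolds}, arXiv:2101.00301.

\bibitem{VW} C. Vafa and E. Witten, \emph{Eigenvalue inequalities for fermions in
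gauge theories}, Comm. Math. Phys. \textbf{95} (1984), 257--276.

\bibitem{Wh} K. Whyte, \emph{Index theory with bounded geometry, the uniformly
finite $\hat A$ class, and infinite connected sums}, J. Differential Geom.
\textbf{59} (2001), 1--14.

\bibitem{Ze} R. Zeidler, \emph{Band width estimates via the Dirac operator}, J.
Differential Geom. \textbf{122} (2022), arXiv:1905.08520.

\end{thebibliography}

\end{document}
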